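\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\DD{\mathbb{D}}
\def\Var{\mathrm{Var}}\def\val{\mathrm{val}}\def\Law{\mathcal{L}}
\def\ga{\gamma}\def\de{\delta}\def\ph{\varphi}\def\la{\lambda}\def\ka{\kappa}
\def\dtv{d_{\mathrm{TV}}}\def\bk{\mathbf{k}}\def\fp{\mathfrak{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Exact rates for the Breuer-Major theorem]{Exact Berry-Esseen rates in the Breuer-Major CLT and the barrier of third and fourth cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
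We prove matching upper and lower bounds for the total variation distance in the Breuer-Major theorem, for every Hermite rank and every covariance allowed by that theorem. The subordinating function needs only one weak derivative. Up to an explicit additive error, the distance has the order of the larger of the third and fourth cumulants. We deduce optimal explicit rates and an entropic Berry-Esseen bound. The proof iterates a conditional form of the Malliavin-Stein identity, which requires no further derivatives.

\medskip
\noindent{\bf Keywords:} Breuer-Major theorem, optimal fourth moment theorem, Edgeworth expansion, Malliavin-Stein approach, relative entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Consider a stationary sequence $(X_k)_{k\in\ZZ}$ of jointly Gaussian standard variables, and write $\rho(k)=\EE[X_0X_k]$. We denote by $\ga$ the standard Gaussian law, by $N$ a variable with this law, and by $H_\ell$ the Hermite polynomials. Given a function
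$$\ph=\sum_{\ell\ge d}a_\ell H_\ell\in L^2(\ga),\qquad a_d\neq0,$$
of {\it Hermite rank} $d\ge1$, put
$$F_n=\frac1{\sqrt n}\sum_{k=1}^n\ph(X_k),\qquad \sigma_n^2=\Var(F_n),\qquad V_n=F_n/\sigma_n .$$

\begin{theorem}[Breuer and Major \cite{BM}]\label{t:BM}
If $\rho\in\ell^d(\ZZ)$, then $\sigma_n$ has a finite limit $\sigma$, and $F_n$ converges in law to $\sigma N$.
\end{theorem}

Let $\DD^{1,p}$ be the space of locally absolutely continuous $\ph$ with $\ph,\ph'\in L^p(\ga)$, and set
$$\Sigma_b=\sum_{|k|<n}|\rho(k)|^b .$$
For $\ph\in\DD^{1,4}$, Nourdin, Peccati and Yang \cite{NPY} bounded the total variation distance $\dtv(V_n,N)$ by a multiple of $\sigma_n^{-2}n^{-1/2}\Sigma_1^{3/2}$. When $\ph$ is {\it $2$-sparse}, meaning that $a_\ell a_{\ell+1}=0$ for all $\ell$, they also bounded it by a multiple of $\sigma_n^{-2}n^{1/2-1/b}\Sigma_2^{1/2}\Sigma_b^{1/b}$, for $1\le b\le2$. Much more is known for $\ph=H_d$. In that case the optimal fourth moment theorem \cite{NP} gives
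\begin{equation}\label{e:NP}
\dtv(V_n,N)\asymp|\ka_3(V_n)|+|\ka_4(V_n)|,
\end{equation}
where $\ka_j$ is the $j$-th cumulant, and $\asymp$ means that each side is at most a constant times the other. This suggests the following question.

\medskip
\noindent{\bf Problem.} For $\ph\in\DD^{1,4}$, and under the sole assumptions of Theorem \ref{t:BM}, find the exact order of $\dtv(V_n,N)$.
\medskip

Our main result solves it up to an error $n^{-s}$, for any $s<1$, and extends \eqref{e:NP} to infinite Hermite expansions.

\begin{theorem}\label{t:main}
Let $p>2$ and let $\ph\in\DD^{1,p}$ have Hermite rank $d\ge1$. Assume that $\rho\in\ell^d(\ZZ)$ and $\sigma>0$. Fix $0<s<\frac p2-1$ and set $\varepsilon_n=n^{-1}\Sigma_2+n^{-s}$. The following hold for large $n$, with constants independent of $n$.
\begin{enumerate}
\item[(i)] If $p\ge4$, then
$$\dtv(V_n,N)+\varepsilon_n\asymp|\ka_3(V_n)|+|\ka_4(V_n)|+\varepsilon_n ,$$
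and moreover
$$\dtv(V_n,N)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,|\ka_3(V_n)|+O\big(|\ka_4(V_n)|+\varepsilon_n\big).$$
\item[(ii)] For every $p>2$,
$$\dtv(V_n,N)+n^{-s}\asymp\sup_{|\xi|\le1}\big|\EE e^{i\xi V_n}-e^{-\xi^2/2}\big|+n^{-s}.$$
The supremum may be replaced by the Kolmogorov distance between $V_n$ and $N$.
\item[(iii)] If $\ph\in\DD^{1,p}$ for all $p<\infty$ (for instance, if $\ph$ is Lipschitz), then for every $s>0$ there is an integer $J=J(d,s)\ge4$ such that
$$\dtv(V_n,N)+n^{-s}\asymp\max_{3\le j\le J}|\ka_j(V_n)|+n^{-s}.$$
\end{enumerate}
\end{theorem}

The proof also gives rates in terms of $\rho$. Their sharpness is discussed in Section \ref{s:opt}.

\begin{corollary}\label{c:rates}
In the setting of Theorem \ref{t:main}, let $p>3$ and $d_*=\frac12\lceil 3d/2\rceil$. Then
$$\dtv(V_n,N)\le C\times\begin{cases}n^{-1/2}&\text{if }d=1,\\ n^{-1/2}\,\Sigma_{3/2}^2&\text{if }d=2,\\ n^{-1/2}\,\Sigma_{d_*}^2+n^{-1}\Sigma_2\Sigma_{d-1}^2+n^{-1}\Sigma_1&\text{if }d\ge3.\end{cases}$$
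The term $n^{-1}\Sigma_1$ can be omitted if $\ph$ is $2$-sparse.
\end{corollary}

Under further assumptions we can replace total variation by the relative entropy $\mathrm{Ent}(\,\cdot\,|N)$.

\begin{theorem}\label{t:ent}
In the setting of Theorem \ref{t:main}, let $p>6$ and $\mathrm{Ent}(\ph(X_0)|N)<\infty$. Suppose that $\dtv(V_n,N)=O(n^{-c})$ for some $c>0$. Then
$$2\dtv(V_n,N)^2\le \mathrm{Ent}(V_n|N)\le C\dtv(V_n,N)^2+o(1/n).$$
If $\rho\in\ell^1(\ZZ)$, then $\mathrm{Ent}(V_n|N)=\frac1{12}\ka_3(V_n)^2+o(1/n)$.
\end{theorem}

\begin{remark}
(1) Nothing is assumed about $\rho$ in Theorem \ref{t:main} beyond $\rho\in\ell^d(\ZZ)$. It may change sign or decay irregularly, and the spectral measure may be singular.

(2) If $d\le2$, then $\varepsilon_n\asymp n^{-1}+n^{-s}$. For $p>4$, relation \eqref{e:NP} therefore holds up to $O(1/n)$. For example, $\dtv(V_n,N)=O(1/n)$ if moreover $\ph$ is odd and $\rho\in\ell^1(\ZZ)$. For $d\le4$ and $p\ge4$, one can always take $\varepsilon_n=O(n^{-1/2})$.

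(3) By Corollary \ref{c:rates} and H\"older's inequality, the polynomial decay required in Theorem \ref{t:ent} holds if $d=1$, or if $\rho\in\ell^b(\ZZ)$ for some $b<d$.

(4) Our constants depend on $\ph$ and $\rho$ and, unlike those of \cite{NPY}, are not explicit.
\end{remark}

\subsection{Discussion}

Convergence in total variation, without a rate, holds for all $\ph\in\DD^{1,2}$ by a theorem of Angst, Dalmao and Poly \cite{ADP}. To our knowledge, the best rates available for general functions of rank $d\ge2$ are the following.
\begin{itemize}
\item[(a)] For $d=2$ and $\ph\in\DD^{1,4}$, Nourdin, Nualart and Peccati \cite{NNP}, improving on \cite{NPY,KN}, obtain $n^{-1/2}(\Sigma_1^{1/2}+\Sigma_{4/3}^{3/2})$.
\item[(b)] For $d=2$ and $\ph\in\DD^{6,8}$ (six derivatives in $L^8(\ga)$), Nualart and Zhou \cite{NZ} obtain $n^{-1/2}\Sigma_{3/2}^2$.
\item[(c)] For $d\ge3$ and $\ph\in\DD^{3d-2,4}$, the bound of \cite{NZ} rests on one application of Stein's equation. For $H_d$ this method yields the order $\ka_4(V_n)^{1/2}$.
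\end{itemize}
Corollary \ref{c:rates} gives the rate in (b) under less regularity than (a). For instance, take $\ph(x)=|x|-\sqrt{2/\pi}$ and $\rho(k)\asymp|k|^{-\alpha}$ with $\frac23<\alpha<1$. Then (a) gives $n^{-\alpha/2}$, and we obtain $n^{-1/2}$. All of (a)--(c) are upper bounds. Nualart and Zhou asked how far the two-sided estimate \eqref{e:NP} extends beyond a fixed chaos, and what it gives in the Breuer-Major theorem. Theorem \ref{t:main} answers this for Breuer-Major sums.

On a fixed chaos, the role of the third and fourth cumulants was found in \cite{BBNP,NP}, and local versions appear in \cite{ENP,CCL}. Edgeworth expansions in total variation are proved by Mansanarez, Poly and Swan \cite{MPS} on a fixed chaos, and by Mansanarez \cite{M} on finite sums of chaoses. These results apply to $V_n$ when $\ph$ is a polynomial. Our Proposition \ref{p:edge} uses the same approximating measures as \cite{MPS}. Reading lower bounds off a finite-dimensional correction term is also done in \cite{CCL}. For independent summands, the last formula of Theorem \ref{t:ent} is due to Bobkov, Chistyakov and G\"otze \cite{BCG}.

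Iterating Stein's equation is a classical idea, see \cite{Ba,NP,NZ}. In \cite{NZ}, each step differentiates the output of the previous one, and so costs regularity. We integrate by parts only in directions orthogonal to the variables $X_k$ that have already appeared. The iteration can then be continued indefinitely with a single derivative. To estimate its output we use a multilinear substitute for the Gebelein inequality of \cite{NPY}, in the spirit of the moment bounds of Taqqu \cite{T} and Soulier \cite{S}.

Section \ref{s:pre} sets up these tools. Theorem \ref{t:main} and Corollary \ref{c:rates} are proved in Section \ref{s:proof}. Section \ref{s:opt} deals with optimality, and the Appendix with Theorem \ref{t:ent}.

\section{Preliminaries}\label{s:pre}

The assumptions of Theorem \ref{t:main} are in force from now on, $n$ is large, and constants $C$ do not depend on $n$. We write $\norm\cdot_b$ and $\norm\cdot_{1,b}$ for the norms of $L^b$ and $\DD^{1,b}$, $\fp$ for the density of $\ga$, and $\norm\mu_{\rm var}=|\mu|(\RR)$ for a signed measure $\mu$. A function has {\it rank at least $j$} if it is orthogonal to the polynomials of degree less than $j$.

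\subsection{Stochastic analysis on the Wiener space}

We realize $X_k=W(e_k)$, where $W$ is an isonormal process over a Hilbert space $\mathfrak H$ and $\langle e_k,e_l\rangle=\rho(k-l)$. The Malliavin derivative $D$, the multiple integrals $I_j$ and the contractions $\otimes_\nu$ are those of \cite{NPbook}. We set $F(g)=n^{-1/2}\sum_{k=1}^ng(X_k)$.

Let $1<b<\infty$ and let $g=\sum_{j\ge d}a_j(g)H_j$ have rank at least $d$. The Ornstein-Uhlenbeck semigroup satisfies $\norm{P_tg}_b\le Ce^{-dt}\norm g_b$ \cite[Lemma 1.4.1]{Nbook}. By Mehler's formula,
\begin{equation}\label{e:geb}
|\EE[g(X_0)h(X_k)]|\le C|\rho(k)|^d\norm g_b\norm h_{b/(b-1)} .
\end{equation}
The shift $g_1=\sum_ja_j(g)H_{j-1}$ satisfies
\begin{equation}\label{e:shift}
g=xg_1-g_1',\qquad\norm{g_1}_{1,b}\le C\norm g_b ,
\end{equation}
the bound being a consequence of Meyer's inequalities (see \cite[Section 2.2]{NZ} and \cite[Section 2.1]{NNP}).

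For $j\ge d$, the kernels $f_j=n^{-1/2}\sum_{k=1}^ne_k^{\otimes j}$ have bounded norm. Put
$$\beta_n^2=\sum_{\nu=1}^{d-1}\norm{f_d\otimes_\nu f_d}^2,\qquad r_n=\frac{\Sigma_2}n,\qquad\de_n^2=\beta_n^2+r_n .$$
By \cite[Lemma 5.2.4 and the proof of Theorem 7.2.4]{NPbook},
\begin{equation}\label{e:beta}
\ka_4(I_d(f_d))\asymp\beta_n^2\to0,
\end{equation}
both sides being zero if $d=1$. H\"older's inequality gives
$$n^{-1}\le r_n\le n^{-1}\Sigma_1\le\min\big(\sqrt{2r_n},\,Cn^{-1/d}\big).$$
In particular $n^{-1/2}\le\de_n\to0$.

\begin{lemma}\label{l:contr}
For $1\le\nu<j$ one has $\norm{f_j\otimes_\nu f_j}^2\le4r_n\Sigma_{j-1}^2$. If $1\le\nu<d\le j\le j'$, then $\norm{f_j\otimes_\nu f_{j'}}\le C\de_n$, and this improves to $C\de_n^{1/2}r_n^{1/4}$ when $j'>d$.
\end{lemma}

\begin{proof}
With $\rho_{il}=|\rho(k_i-k_l)|$, the first norm squared is at most
$$n^{-2}\sum_{k_1,\dots,k_4=1}^n\rho_{12}^\nu\rho_{23}^{j-\nu}\rho_{34}^\nu\rho_{41}^{j-\nu}.$$
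Apply $x^\nu y^{j-\nu}\le xy^{j-1}+x^{j-1}y$ to the first two factors and to the last two. In each of the four resulting terms, apply $xy\le(x^2+y^2)/2$ to the two factors of exponent one. The cycle becomes a path, whose sum is at most $n\Sigma_2\Sigma_{j-1}^2$. The other claims follow from $\norm{f_j\otimes_\nu f_{j'}}^2\le\norm{f_j\otimes_\nu f_j}\norm{f_{j'}\otimes_\nu f_{j'}}$, since $\Sigma_{j-1}\le C$ for $j>d$.
\end{proof}

For $g\in\DD^{1,2}$ of rank at least $d$, we have $\EE[g'(X_0)g(X_k)]=\Theta_g(\rho(k))$, where
$$\Theta_g(z)=\sum_{j\ge d}(j+1)!\,a_j(g)a_{j+1}(g)z^j.$$
We shall need the vector
$$v(g)=\frac1n\sum_{k,l=1}^n\Theta_g(\rho(k-l))(e_k+e_l)\in\mathfrak H .$$
It is quadratic in $g$ and vanishes if $g$ is $2$-sparse. Since $|\Theta_g(z)|\le|z|^d\norm g_2\norm{g'}_2$ for $|z|\le1$,
\begin{equation}\label{e:v}
\norm{v(g)}\le C\norm g_{1,2}^2\,(\Sigma_1/n)^{1/2}.
\end{equation}

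\subsection{Lipschitz truncation}

The next lemma is the usual Calder\'on-Zygmund truncation, followed by a correction that restores the Hermite rank.

\begin{lemma}\label{l:trunc}
Let $2<p_0<p$. For large $\la$ there is a Lipschitz function $\ph_\la$ of rank at least $d$ such that
$$\norm{\ph_\la}_\infty+\norm{\ph_\la'}_\infty\le C\la,\qquad\ga(\ph_\la\ne\ph)\le C\la^{-p_0},$$
and $\norm{\ph-\ph_\la}_{1,b}\le C\la^{1-p_0/b}$ for $1\le b\le p_0$.
\end{lemma}

\begin{proof}
Let $T=\lceil\sqrt{2p_0\log\la}\,\rceil$, so that $\ga(|x|>T)\le\la^{-p_0}$. On $[-T-1,T+1]$ we have $\fp\ge\la^{-p_0+o(1)}$, and $\fp$ varies by a factor $\la^{o(1)}$ on each unit subinterval. Hence, on every $I=[j,j+1]\subset[-T,T]$ with $j\in\ZZ$, both $\int_I|\ph'|dx$ and $\sup_I|\ph|$ are at most $\la^{p_0/p+o(1)}\le\la$.

Consider the maximal dyadic subintervals $I'$ of these intervals on which the Lebesgue mean of $|\ph'|$ exceeds $\la$. This mean is at most $2\la$, and $|\ph'|\le\la$ a.e.\ on the rest of $[-T,T]$. Since $|I'|\le\la^{-p}\int_{I'}|\ph'|^pdx$, the union of the $I'$ has $\ga$-measure at most $\la^{-p+o(1)}$. Replace $\ph$ by its affine interpolant on each $I'$, and extend it continuously by constants outside $[-T,T]$. The resulting function $\tilde\ph$ is $2\la$-Lipschitz, is bounded by $\la^{p_0/p+o(1)}$, and satisfies $\ga(\tilde\ph\ne\ph)\le2\la^{-p_0}$. Thus $\norm{\ph-\tilde\ph}_p\le\la^{o(1)}$. By H\"older's inequality, the numbers $c_j=\int(\ph-\tilde\ph)(x-T)^jd\ga$, $0\le j<d$, satisfy $|c_j|\le\la^{p_0/p-p_0+o(1)}$.

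Fix $\theta_0,\dots,\theta_{d-1}\in C_c^\infty(0,1)$ with $\int\theta_j(y)y^idy=\mathbf 1_{i=j}$ for $0\le i<d$, and set
$$\ph_\la(x)=\tilde\ph(x)+\fp(x)^{-1}\sum_{j<d}c_j\theta_j(x-T).$$
This function has rank at least $d$. The added term is supported in $[T,T+1]$, and it is bounded, together with its derivative, by $\la^{p_0/p+o(1)}$. This proves the first two bounds. As $\ph_\la'=\ph'$ a.e.\ on $\{\ph_\la=\ph\}$, they imply $\norm{\ph-\ph_\la}_{1,p_0}\le C$. H\"older's inequality gives the last claim.
\end{proof}

We now fix $2<q<p_0<p$ and $0<\eta\le1/8$ such that, with $\la=n^{1/2-\eta}$,
\begin{equation}\label{e:par}
t:=p_0/q\le4/3,\qquad n\la^{-q}\le n^{-s},\qquad\text{and}\quad\la^{3-q}\le n^{-s/2}\ \text{ if }p\ge4 .
\end{equation}
It suffices to take $q$ close to $p$ and $\eta$ small. Let $\tilde\sigma_n^2=\Var F(\ph_\la)$. By \eqref{e:geb} and Lemma \ref{l:trunc},
\begin{equation}\label{e:var}
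|\sigma_n^2-\tilde\sigma_n^2|\le C\norm{\ph-\ph_\la}_{p_0/(p_0-1)}\le C\la^{2-p_0}\le Cn^{-s}.
\end{equation}
Most of our work concerns
$$\psi=\ph_\la/\tilde\sigma_n,\qquad Y=F(\psi),$$
for which $\EE Y^2=1$ and $a_d(\psi)\to a_d/\sigma\neq0$.

\subsection{Conditional Malliavin-Stein approach}

For bounded continuous $h$, let $f=\mathcal Sh$ be the bounded solution of Stein's equation $f'-xf=h-\ga(h)$. Both $\norm f_\infty$ and $\norm{f'}_\infty$ are at most $4\norm h_\infty$ \cite[Theorem 3.3.1]{NPbook}. Integration by parts gives
\begin{equation}\label{e:SH}
\ga(H_jf)=-\frac{\ga(H_{j+1}h)}{j+1},\qquad\ga(H_jf')=-\frac{\ga(H_{j+2}h)}{j+2}.
\end{equation}
We have $\psi_1=-\mathcal S\psi$. Together with \eqref{e:shift}, this shows that $\Phi=1+|\psi|+|\psi'|+|\psi_1|+|\psi_1'|$ satisfies $\norm\Phi_\infty\le C\la$ and $\norm\Phi_{p_0}\le C$. So, for any $c$ indices $k_1,\dots,k_c$,
\begin{equation}\label{e:Phi}
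\norm{\Phi(X_{k_1})\cdots\Phi(X_{k_c})}_t\le\norm\Phi_{ct}^c\le C\la^{(c-q)_+}.
\end{equation}

For a finite, possibly empty, list $\bk=(k_1,\dots,k_m)$, let $\pi_\bk$ be the orthogonal projection onto the span of $e_{k_1},\dots,e_{k_m}$. Define
\begin{align*}
A_\bk(k,l)&=\EE[\psi(X_k)\psi(X_l)]-\psi'(X_k)\psi_1(X_l)\langle e_k,e_l-\pi_\bk e_l\rangle,\\
B_\bk(l)&=\psi_1'(X_l)\norm{\pi_\bk e_l}^2-\psi_1(X_l)W(\pi_\bk e_l).
\end{align*}

\begin{lemma}\label{l:stein}
Let $G$ be a square integrable function of $X_{k_1},\dots,X_{k_m}$, and let $f=\mathcal Sh$. Then
\begin{multline*}
\EE[h(Y)G]=\ga(h)\EE G+\frac1n\sum_{k,l=1}^n\EE[f'(Y)GA_\bk(k,l)]\\+\frac1{\sqrt n}\sum_{l=1}^n\EE[f(Y)GB_\bk(l)].
\end{multline*}
\end{lemma}

\begin{proof}
Let $u=e_l-\pi_\bk e_l$ and $Z=f(Y)\psi_1(X_l)$. If $G$ is smooth, then $\langle DG,u\rangle=0$, so that $\EE[GZW(u)]=\EE[G\langle DZ,u\rangle]$. As $Z$ and $DZ$ are bounded, this extends to all $G$ by density. We have $W(u)=X_l-W(\pi_\bk e_l)$, $\langle e_l,u\rangle=1-\norm{\pi_\bk e_l}^2$ and $\psi=x\psi_1-\psi_1'$. The identity thus reads
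$$\EE[f(Y)G\psi(X_l)]=\EE[f'(Y)G\psi_1(X_l)\langle DY,u\rangle]-\EE[f(Y)GB_\bk(l)].$$
Insert it in $\EE[(f'(Y)-Yf(Y))G]$, and use $DY=n^{-1/2}\sum_k\psi'(X_k)e_k$ and $1=n^{-1}\sum_{k,l}\EE[\psi(X_k)\psi(X_l)]$.
\end{proof}

\subsection{A multilinear substitute for Gebelein's inequality}

Fix integers $m,L\ge1$, and call the elements of $\{1,\dots,m\}$ {\it points}. For $\bk\in\ZZ^m$, the {\it clusters} are the classes of the equivalence relation on points generated by $|k_i-k_j|\le L$. The {\it pattern} of $\bk$ records the clusters and the differences $k_i-k_j$ inside each of them. There are finitely many patterns. Points with the same value of $k_i$ form a {\it site}, which we label by its smallest point.

Given a pattern $P$, introduce a real variable $x_i$ for each site, and a complex variable $z_{ij}=z_{ji}$ for each pair of sites lying in different clusters. Let $R(z)$ be the symmetric matrix indexed by the sites, with entries $\rho(k_i-k_j)$ inside the clusters and $z_{ij}$ between them. For arbitrary points $i,j$, the symbols $x_i$ and $R_{ij}$ refer to their sites. Set
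$$\fp_z(x)=\det(2\pi R(z))^{-1/2}\exp\big(-\tfrac12x^{T}R(z)^{-1}x\big).$$
Under $\fp_0$ the clusters are independent. If $\bk$ has pattern $P$, the choice $z(\bk)_{ij}=\rho(k_i-k_j)$ gives the joint density of the distinct $X_{k_i}$.

\begin{lemma}\label{l:holo}
There is $\epsilon\in(0,1)$, independent of $L$ and $P$, with the following properties. On the polydisc $U=\{\max|z_{ij}|<\epsilon\}$, the principal submatrices of $R(z)$ have uniformly bounded inverses, and $\fp_z$ is holomorphic in $z$. If, for each cluster $B$, $h_B\ge0$ is a function of the variables of $B$, then for every $b\ge0$
$$\int(1+|x|)^b\prod_Bh_B(x)\,\sup_{z\in U}|\fp_z(x)|\,dx\le C_b\prod_B\norm{h_B}_{L^t(\fp_0)}.$$
\end{lemma}

\begin{proof}
Since $\rho(k)\to0$, the spectral measure has no atoms. So the covariance matrix of finitely many distinct $X_k$ is positive definite. For at most $m$ variables, its smallest eigenvalue is bounded below by some $c_m>0$. Indeed, from any sequence of such families one can extract a subsequence along which each difference of indices is constant or diverges. The matrices then converge to a block diagonal matrix with positive definite blocks.

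It follows that $c_mI\le R(0)\le mI$. For small $\epsilon$, this gives the claim on inverses and $R(z)^{-1}=R(0)^{-1}+O(\epsilon)$. Hence $|\fp_z(x)|\le Ce^{C\epsilon|x|^2}\fp_0(x)$, with $C$ depending only on $m$ and $c_m$. We conclude by H\"older's inequality and independence, after decreasing $\epsilon$.
\end{proof}

For each $m$ we fix $L$ such that $|\rho(k)|\le\epsilon/2$ for $|k|>L$. If $S$ is a union of clusters, let $z^{S,\tau}$ be obtained from $z$ by multiplying by $\tau$ all the variables that join $S$ to its complement. Recall the identity
\begin{equation}\label{e:heat}
\partial_{z_{ij}}\fp_z=\partial_{x_i}\partial_{x_j}\fp_z .
\end{equation}
It has the following consequence.
\begin{itemize}
\item[(H)] If $\{i\}$ is a cluster, the coefficient of $\tau^j$ in $\fp_{z^{\{i\},\tau}}(x)$ is $H_j(x_i)\fp(x_i)$ times a function that does not depend on $x_i$.
\end{itemize}

\begin{definition}
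A kernel $\Psi:\ZZ^m\to\RR$, possibly depending on $n$, is {\it admissible} if for each pattern $P$ there is a holomorphic function $\Psi_P$ on $U$ such that $\Psi(\bk)=\Psi_P(z(\bk))$ whenever $\bk$ has pattern $P$, and
\begin{itemize}
\item[(A1)] $|\Psi_P|\le C\prod_B\la^{(|B|-q)_+}$, where $B$ ranges over the clusters and $|B|$ counts points;
\item[(A2)] $\Psi_P(z^{\{i\},\tau})=O(\tau^d)$ as $\tau\to0$, whenever $\{i\}$ is a cluster.
\end{itemize}
A set $S$ of points is {\it attached} if $\Psi_P(z^{S,0})\equiv0$ for every pattern in which $S$ is a union of clusters.
\end{definition}

\section{Proof of the main result}\label{s:proof}

\subsection{Diagrams}

We first reduce sums of admissible kernels to contractions of tensors. This keeps the cancellations due to the signs of $\rho$, which is necessary for two-sided bounds.

\begin{definition}
A {\it diagram} $\mathcal D$ consists of a partition of $\{1,\dots,m\}$ into {\it blocks}, prescribed values of the differences $k_i-k_j$ inside each block, and a number $\nu_{ij}\in\{0,\dots,d-1\}$ of edges between any two points in different blocks. The edges leaving a block are its {\it legs}. Every one-point block, or {\it singleton}, must have at least $d$ legs. The {\it value} of $\mathcal D$ is
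$$\val(\mathcal D)=n^{-m/2}\prod_{\text{blocks }B}\la^{(|B|-q)_+}\sum_\bk\prod_{i<j}\rho(k_i-k_j)^{\nu_{ij}},$$
where $\nu_{ij}=0$ inside blocks, and the sum is over the $\bk\in\{1,\dots,n\}^m$ with the prescribed differences.
\end{definition}

Connected components are defined by linking points that share a block or an edge. Note that a singleton is joined to at least two other points, because $\nu_{ij}<d$.

\begin{lemma}\label{l:exp}
If $\Psi$ is admissible, then
$$n^{-m/2}\sum_{\bk\in\{1,\dots,n\}^m}\Psi(\bk)=\sum_{\mathcal D}c(\mathcal D)\,\val(\mathcal D),\qquad\sum_{\mathcal D}|c(\mathcal D)|\le C,$$
and no attached set is a connected component of a diagram in the sum.
\end{lemma}

\begin{proof}
Fix a pattern $P$ and write $\Psi_P=\sum_\nu c_\nu z^\nu$. By Cauchy's estimates, $|c_\nu|\le C\epsilon^{-|\nu|}\prod_B\la^{(|B|-q)_+}$. The condition that $\bk$ has pattern $P$ prescribes the differences inside clusters, and requires $|k_i-k_j|>L$ for every variable $z_{ij}$. For each such variable, with $y=k_i-k_j$, we write
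\begin{equation}\label{e:split}
\rho(y)^{\nu_{ij}}\mathbf 1_{|y|>L}=\begin{cases}\rho(y)^{\nu_{ij}}-\sum_{|h|\le L}\rho(h)^{\nu_{ij}}\mathbf 1_{y=h}&\text{if }0\le\nu_{ij}<d,\\[2pt]\sum_{|h|>L}\rho(h)^{\nu_{ij}}\mathbf 1_{y=h}&\text{if }\nu_{ij}\ge d.\end{cases}
\end{equation}
Call $\rho(y)^{\nu_{ij}}$ in the first line the {\it free term}. Since $\rho\in\ell^d(\ZZ)$, in both lines the moduli of the coefficients add up to at most $C(\epsilon/2)^{\nu_{ij}}$.

Multiply these identities out. An indicator $\mathbf 1_{y=h}$ merges two clusters, and a free term gives $\nu_{ij}$ edges. Incompatible constraints give zero. A free term that ends up inside a block is a constant of modulus at most one. A singleton keeps all the edges it had in $z^\nu$, and there are at least $d$ of them by (A2). So every term is a multiple of the value of a diagram. Merging does not decrease $\prod_B\la^{(|B|-q)_+}$, and therefore $\sum|c(\mathcal D)|\le C\sum_\nu2^{-|\nu|}\le C$.

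Finally, if $S$ is a component of a diagram produced by $(P,\nu)$, then $S$ is a union of clusters and $z^\nu$ contains no variable leaving $S$. If $S$ is attached, this forces $c_\nu=0$.
\end{proof}

Set $\omega_c=n^{1-c/2}\la^{(c-q)_+}$ for $c\ge2$. By \eqref{e:par},
\begin{equation}\label{e:omega}
\omega_c\le n^{-\eta(c-2)}\qquad\text{and}\qquad\omega_c\le n^{1-c/2}+n^{-s}.
\end{equation}
To a singleton with $j$ legs we assign the tensor $f_j$. In a larger block $B$ we can write $k_i=k+h_i$, where $k$ ranges over an interval of at most $n$ integers. If $j_i$ edges end at the point $i$, we assign to $B$ the tensor
$$T_B=\frac{\omega_{|B|}}n\sum_k\bigotimes_{i\in B}e_{k+h_i}^{\otimes j_i}.$$
Then $\val(\mathcal D)$ is the contraction of these tensors along all the edges. If $B$ has $j$ legs, then $\norm{T_B}^2=\omega_{|B|}^2n^{-2}\sum_{k,k'}\rho(k-k')^j$. Hence
\begin{equation}\label{e:TB}
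\norm{T_B}\le\omega_{|B|}\times\begin{cases}1&\text{always},\\(2r_n)^{1/4}&\text{if }j\ge1,\\ r_n^{1/2}&\text{if }j\ge2.\end{cases}
\end{equation}

\begin{lemma}\label{l:diag}
Let $\mathcal D$ have $m_1$ singletons, and let $M$ be the largest number of disjoint couples of adjacent singletons. Then:
\begin{itemize}
\item[(a)] $|\val(\mathcal D)|\le C\de_n^M\prod_{|B|\ge2}\norm{T_B}$;
\item[(b)] $|\val(\mathcal D)|\le Cn^{2M-m_1/2}\prod_{|B|\ge2}\omega_{|B|}$, and in particular $|\val(\mathcal D)|\le C\omega_m$ if $M=0$ and exactly one block is not a singleton;
\item[(c)] $|\val(\mathcal D)|\le C\de_n^{\eta m/3}$ if every component has at least three points.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Cauchy-Schwarz inequality, the norm of a contraction of two tensors is at most the product of their norms. Contract each of the $M$ couples first, use Lemma \ref{l:contr}, and then apply this inequality repeatedly.

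(b) The $m_1-2M$ remaining singletons are pairwise non-adjacent. By H\"older's inequality, summing over the index of one of them costs at most $\sum_k|\rho(k)|^d$. Every other block has at most $n$ positions. In the special case, use $n^{-m_1/2}\omega_{m-m_1}\le\omega_m$.

(c) Each two-point block has a leg. So \eqref{e:omega}, \eqref{e:TB} and $n^{-1}\le r_n\le\de_n^2$ give $\norm{T_B}\le C\de_n^{2\eta|B|/3}$ for all $|B|\ge2$. If $m_1\le m/2$, we conclude by (a). If $m_1>m/2$ and $M\ge m_1/8$, then (a) gives $C\de_n^{m/16}$. If $m_1>m/2$ and $M<m_1/8$, then (b) gives $Cn^{-m_1/4}\le C\de_n^{m/4}$.
\end{proof}

\subsection{Cumulants}

Write $\Delta(g)^2=\de_n^2+\norm{v(g)}^2+n^{-s}$.

\begin{proposition}\label{p:cum}
Let $g=\psi$. Then
\begin{gather}
|\ka_3(F(g))|\le C\big(\min(\de_n,\,n^{-1/2}\Sigma_{d_*}^2)+n^{-s}\big),\label{e:k3}\\
|\ka_m(F(g))|\le C_m\Delta(g)^2\qquad(m\ge4),\label{e:km}\\
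\Delta(g)^2\le C\big(|\ka_4(F(g))|+\varepsilon_n\big).\label{e:k4}
\end{gather}
If $p\ge4$, the same holds for $g=\ph$, with $m=4$ in \eqref{e:km}.
\end{proposition}

\begin{proof}
{\it Step 1: admissibility.} We have $\ka_m(F(g))=n^{-m/2}\sum_\bk\Psi(\bk)$, where $\Psi(\bk)$ is the joint cumulant of $g(X_{k_1}),\dots,g(X_{k_m})$. It extends to $U$ as a fixed linear combination, over the partitions $\Pi$ of the points, of the products
\begin{equation}\label{e:mom}
\prod_{S\in\Pi}\int\prod_{i\in S}g(x_i)\,\fp_z(x)\,dx .
\end{equation}
For $g=\psi$, (A1) follows from Lemma \ref{l:holo} and \eqref{e:Phi}. For $g=\ph\in L^4(\ga)$ and $m\le4$, the functions $\Psi_P$ are bounded. Indeed, either all clusters have at most three points, and $3t\le4$, or there is a single cluster, and $\Psi_P$ is a constant. Property (A2) follows from (H). By independence, every nonempty proper set of points is attached. So Lemma \ref{l:exp} applies and produces only connected diagrams.

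\smallskip
{\it Step 2: the third cumulant.} If $m=3$ and some block is not a singleton, Lemma \ref{l:diag}(b) gives the bound $C\omega_3\le C(n^{-1/2}+n^{-s})$. Otherwise the diagram is a triangle, and its value is $O(\de_n)$ by Lemma \ref{l:diag}(a). Its multiplicities $\nu_1,\nu_2,\nu_3$ are less than $d$, and their pairwise sums are at least $d$. So $b=(\nu_1+\nu_2+\nu_3)/2$ satisfies $b\ge d_*$ and $b>\max\nu_i$. Young's inequality with exponents $b/\nu_i$ bounds the value by $n^{-1/2}\Sigma_b^2\le n^{-1/2}\Sigma_{d_*}^2$. This proves \eqref{e:k3}.

\smallskip
{\it Step 3: pendant pairs.} Let $m\ge4$. Call a block {\it pendant} if it has two points and exactly one leg; this requires $d\ge2$. We claim that the expansion can be regrouped so that every pendant block carries the vector $v(g)$ in place of $T_B$, the sum of the moduli of the coefficients remaining bounded.

Fix a family $\mathcal M$ of disjoint pairs of points. A diagram in which these pairs are pendant comes from a pattern in which each of them is a union of clusters, from a monomial of total degree one in the variables leaving each of them, and from the choice of the free term in \eqref{e:split} for all these variables.

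Let us compute the corresponding part of $\Psi_P$. A product \eqref{e:mom} in which $\Pi$ separates a pair $\{i,j\}\in\mathcal M$ does not contribute, since two of its factors vanish at $z^{\{i,j\},0}$. In the other products, the variables leaving $\{i,j\}$ occur only in the factor containing that pair. Differentiate this factor once using \eqref{e:heat}, and set those variables to zero. The integral over $x_i,x_j$ then splits off, and an integration by parts turns it into $\Theta_g(R_{ij})$.

Suppose first that $m=4$ and $\mathcal M=\{\{i,j\},\{i',j'\}\}$. We obtain
$$\Theta_g(R_{ij})\Theta_g(R_{i'j'})(R_{ii'}+R_{ij'}+R_{ji'}+R_{jj'}).$$
In all other cases, connectedness prevents two pairs of $\mathcal M$ from being joined, and we obtain a finite sum of terms
$$\Psi'\prod_{\{i,j\}\in\mathcal M}\Theta_g(R_{ij})\big(R_{i,l(i,j)}+R_{j,l(i,j)}\big).$$
Here the $l(i,j)$ are sites of the points not covered by $\mathcal M$, and $\Psi'$ depends only on these sites and on the pattern and variables of the uncovered points. Both formulas remain valid when $k_i=k_j$. The function $\Psi'$ is built as in \eqref{e:mom}, with $x$-derivatives of $\fp_z$ in place of $\fp_z$. It therefore satisfies (A1), by Lemma \ref{l:holo}.

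As $\Theta_g(z)=O(z^d)$, the identity \eqref{e:split} always merges $i$ and $j$. Sum over all the data internal to $\{i,j\}$, namely its pattern, $\nu_{ij}$ and the difference $k_i-k_j$. This restores $\Theta_g(\rho(k_i-k_j))$ with $k_i,k_j$ unrestricted, and the normalized sum over $k_i,k_j$ gives $v(g)$. Now expand $\Psi'$ as in Lemma \ref{l:exp}, and keep the terms that have no further pendant block. Summing over $\mathcal M$ proves the claim.

\smallskip
{\it Step 4: proof of \eqref{e:km}.} Call {\it units} the blocks with at least two points and the $M$ couples of Lemma \ref{l:diag}. After Step 3, each unit has norm $O(\Delta(g))$, by Lemma \ref{l:contr}, \eqref{e:omega} and \eqref{e:TB}. So the diagrams with two or more units contribute $O(\Delta(g)^2)$.

A connected graph on at least four vertices, in which every vertex has at least two neighbors, contains two disjoint edges. Hence a diagram made only of singletons has $M\ge2$. A diagram with fewer than two units thus has $M=0$ and exactly one larger block. This block is not pendant, since every singleton is joined to it. By Lemma \ref{l:diag}(b), the value is $O(\omega_m)=O(n^{-1}+n^{-s})$.

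\smallskip
{\it Step 5: proof of \eqref{e:k4}.} We go through the connected diagrams with $m=4$.
\begin{itemize}
\item Four singletons with $d$ legs each. These arise only from the pattern with four clusters and from free terms. By \eqref{e:heat}, the coefficient is $(d!\,a_d(g))^4/\prod\nu_{ij}!$. By the diagram formula for Hermite polynomials, they add up to $a_d(g)^4\ka_4(I_d(f_d))$.
\item Four singletons, one of which has more than $d$ legs. Two disjoint edges cover them, and Lemma \ref{l:contr} gives $O(\de_n^{3/2}r_n^{1/4})$.
\item Two pendant blocks. By Step 3 they add up to $3\norm{v(g)}^2$. If $d=1$ they are absent, but then $\norm{v(g)}^2=O(1/n)$ by \eqref{e:v}.
\item A two-point block with at least two legs, together with another such block or with two adjacent singletons. The value is $O(r_n^{1/2}\de_n)$.
\item All other diagrams have a single unit, and their value is $O(n^{-1}+n^{-s})$.
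\end{itemize}
Consequently,
$$\ka_4(F(g))=a_d(g)^4\ka_4(I_d(f_d))+3\norm{v(g)}^2+O\big(\de_n^{3/2}r_n^{1/4}+n^{-s}\big).$$
The coefficient $a_d(g)$ stays away from zero. By \eqref{e:beta},
$$\Delta(g)^2\le C\big(|\ka_4(F(g))|+\varepsilon_n+\Delta(g)^{3/2}r_n^{1/4}\big),$$
and Young's inequality absorbs the last term.
\end{proof}

\subsection{An Edgeworth expansion of arbitrary order}

\begin{proposition}\label{p:edge}
For every $K\ge1$ there is $J=J(K,\eta)\ge4$ such that the law of $Y$ satisfies
$$\norm{\Law(Y)-(1+Q_n)\ga}_{\rm var}\le C\de_n^K,\qquad Q_n=\sum_{j=3}^J\frac{\EE H_j(Y)}{j!}H_j .$$
\end{proposition}

\begin{proof}
{\it Step 1: iteration.} For a word $w$ in the letters $A,B$, let $m(w)$ be the number of letters $B$ plus twice the number of letters $A$. Define variables $G_w(\bk)$, $\bk\in\ZZ^{m(w)}$, by $G_\emptyset=1$ and
$$G_{wA}(\bk,k,l)=G_w(\bk)A_\bk(k,l),\qquad G_{wB}(\bk,l)=G_w(\bk)B_\bk(l).$$
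Each $G_w(\bk)$ is a function of the $X_{k_i}$ and has moments of all orders. Set
$$Z_w=n^{-m(w)/2}\sum_{\bk\in\{1,\dots,n\}^{m(w)}}G_w(\bk).$$
Given a continuous $h$ with $|h|\le1$, let $h_\emptyset=h$, $h_{wA}=(\mathcal Sh_w)'$ and $h_{wB}=\mathcal Sh_w$. Lemma \ref{l:stein}, applied to each $G_w(\bk)$, yields
$$\EE[h_w(Y)Z_w]=\ga(h_w)\EE Z_w+\EE[h_{wA}(Y)Z_{wA}]+\EE[h_{wB}(Y)Z_{wB}].$$
By \eqref{e:SH}, $\ga(h_w)$ is a universal multiple of $\ga(H_{m(w)}h)$. After $\ell$ iterations we obtain a polynomial $Q^*$ of degree at most $2\ell$, independent of $h$, such that
\begin{equation}\label{e:iter}
|\EE h(Y)-\ga(hQ^*)|\le8^\ell\max_{w\text{ of length }\ell}\norm{Z_w}_2 .
\end{equation}

{\it Step 2: admissibility of the remainder.} Fix $w$. We have $\EE Z_w^2=n^{-m(w)}\sum\Psi$, where $\Psi(\bk,\bk')=\EE[G_w(\bk)G_w(\bk')]$ is a kernel on $2m(w)$ points. Each point is introduced by exactly one factor $A$ or $B$.

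Fix a pattern. For a given factor, let $I$ be the set of sites of the list that defines its projection. Put
$$\Pi_{ij}=R_{iI}R_{II}^{-1}R_{Ij},\qquad W_j=R_{jI}R_{II}^{-1}x_I,\qquad\Lambda(z)=\sum_{j\ge d}j!\,a_j(\psi)^2z^j.$$
The factor $A$ introducing $i,j$ and the factor $B$ introducing $j$ are, respectively,
\begin{equation}\label{e:AB}
\Lambda(R_{ij})-\psi'(x_i)\psi_1(x_j)(R_{ij}-\Pi_{ij}),\qquad\psi_1'(x_j)\Pi_{jj}-\psi_1(x_j)W_j .
\end{equation}
Define $\Psi_P(z)$ as the integral of the product of all the factors against $\fp_z$. This product is holomorphic on $U$ and bounded by $C(1+|x|)^{2m(w)}\prod_i\Phi(x_i)$. So (A1) follows from Lemma \ref{l:holo} and \eqref{e:Phi}.

To check (A2), let $\{i\}$ be a cluster and replace $z$ by $z^{\{i\},\tau}$. By \eqref{e:AB}, the factor introducing $i$ is a sum of terms $\tau^j\chi(x_i)$ with holomorphic coefficients that do not involve $x_i$, where $(j,\chi)$ is one of
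$$(d,1),\qquad(1,\psi'),\qquad(1,\psi_1),\qquad(2,\psi_1').$$
In each case $\chi$ has rank at least $d-j$. The other factors depend on $x_i$ only through the linear forms $W_l$, $l\ne i$, in which the coefficient of $x_i$ vanishes at $\tau=0$. In view of (H), the coefficient of $\tau^{j'}$ in the product of these other factors and the density is $\fp(x_i)$ times a polynomial in $x_i$ of degree at most $j'$. Integration in $x_i$ therefore kills every term with $j+j'<d$. This is (A2).

\smallskip
{\it Step 3: sets of one or two points are attached.} Let $S$ be such a set, assumed to be a union of clusters, and evaluate at $z^{S,0}$. In one of the two products $G_w(\bk)$, $G_w(\bk')$ that meets $S$, take the first factor introducing a point $i\in S$. For this factor $R_{iI}=0$. By \eqref{e:AB} it vanishes, unless it is a factor $A$ introducing two points $i,j$ of $S$. In that case it equals
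$$\Lambda(R_{ij})-R_{ij}\psi'(x_i)\psi_1(x_j).$$
The Hermite expansions show that this has mean zero. No other factor involves $x_i$ or $x_j$, because $R$ is block diagonal with respect to $S$ and its complement. The density factorizes for the same reason. Hence $\Psi_P(z^{S,0})=0$.

\smallskip
{\it Step 4: conclusion.} By Lemmas \ref{l:exp} and \ref{l:diag}(c), $\norm{Z_w}_2\le C\de_n^{\eta m(w)/3}$. Take $\ell=\lceil6K/\eta\rceil$ and $J=2\ell$. By \eqref{e:iter}, the measure $\mu=\Law(Y)-Q^*\ga$ satisfies $\norm\mu_{\rm var}\le C\de_n^{2K}$. In particular $Q^*$ is bounded in $L^1(\ga)$, and so its coefficients are bounded. Each moment of $Y$ is bounded, by Proposition \ref{p:cum}. The Cauchy-Schwarz inequality now gives $|\int H_jd\mu|\le C\norm\mu_{\rm var}^{1/2}\le C\de_n^K$ for $j\le J$. Thus the Hermite coefficients of $Q^*$ and $1+Q_n$ differ by $O(\de_n^K)$.
\end{proof}

\subsection{End of the proof}

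Take $K\ge\max(4,2ds)$ in Proposition \ref{p:edge}. As $Y$ is standardized, $\EE H_j(Y)$ is the sum of $\prod_B\ka_{|B|}(Y)$ over the partitions of $\{1,\dots,j\}$ into sets of size at least $3$. Proposition \ref{p:cum} therefore gives $\norm{Q_n}_2\to0$ and
\begin{equation}\label{e:Q}
\norm{Q_n}_2\asymp\max_{3\le j\le J}|\ka_j(Y)|,\qquad\big\|Q_n-\tfrac16\ka_3(Y)H_3\big\|_2\le C\Delta(\psi)^2 .
\end{equation}
By \eqref{e:k4}, $\de_n^2\le C(\norm{Q_n}_2+r_n+n^{-s})$. Since $r_n\le Cn^{-1/d}$, it follows that $\de_n^K\le C(\norm{Q_n}_2^{K/2}+n^{-s})$.

Next, $V_n=(\tilde\sigma_n/\sigma_n)Y$ outside an event of probability at most $Cn\la^{-p_0}\le Cn^{-s}$. By \eqref{e:var}, dilating $(1+Q_n)\ga$ by $\tilde\sigma_n/\sigma_n$ changes it by $O(n^{-s})$ in variation. We arrive at
\begin{equation}\label{e:key}
\norm{\Law(V_n)-(1+Q_n)\ga}_{\rm var}\le C\big(\norm{Q_n}_2^{K/2}+n^{-s}\big).
\end{equation}

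\noindent{\it Proof of (ii).} The quantities
$$\tfrac12\norm Q_1,\qquad\sup_y\Big|\int_{-\infty}^yQ\,d\ga\Big|,\qquad\sup_{|\xi|\le1}\Big|\int e^{i\xi x}Q\,d\ga\Big|$$
are norms on the polynomials of degree at most $J$, so each is equivalent to $\norm Q_2$. By \eqref{e:key}, their values at $Q_n$ differ from the three distances in (ii) by $o(\norm{Q_n}_2)+O(n^{-s})$. This proves (ii), and also
\begin{equation}\label{e:tvQ}
\dtv(V_n,N)+n^{-s}\asymp\norm{Q_n}_2+n^{-s}.
\end{equation}

\noindent{\it Proof of (i).} Let $\zeta=\ph-\ph_\la$. For any $p>2$ we have $\norm\zeta_{1,2}^2\le C\la^{2-p_0}\le Cn^{-s}$. Polarizing \eqref{e:v} gives $\norm{v(\ph)-\tilde\sigma_n^2v(\psi)}\le Cn^{-s/2}$, whence
\begin{equation}\label{e:DD}
\Delta(\psi)\asymp\Delta(\ph).
\end{equation}
Now let $p\ge4$. Proposition \ref{p:cum} shows that $\Delta(\ph)^2\asymp|\ka_4(V_n)|+\varepsilon_n$.

The difference $\ka_3(F(\ph))-\ka_3(F(\ph_\la))$ is a sum of three joint cumulants of $F(\zeta),F(g),F(\tilde g)$, with $g,\tilde g\in\{\ph,\ph_\la\}$. By Lemma \ref{l:holo} and H\"older's inequality, the holomorphic extensions of their kernels are bounded by
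$$C\norm\zeta_{p_0/(q-2)}\norm g_{p_0}\norm{\tilde g}_{p_0}\le C\la^{3-q}\le Cn^{-s/2}.$$
So Steps 1 and 2 of the proof of Proposition \ref{p:cum} apply to $n^{s/2}$ times these kernels. Together with \eqref{e:var}, this gives
\begin{equation}\label{e:33}
|\ka_3(V_n)-\ka_3(Y)|\le C(n^{-s/2}\de_n+n^{-s})\le C\Delta(\ph)^2 .
\end{equation}
By \eqref{e:Q} and \eqref{e:k4}, $\norm{Q_n}_2+\varepsilon_n\asymp|\ka_3(Y)|+\Delta(\psi)^2$. The first assertion of (i) now follows from \eqref{e:tvQ}, \eqref{e:DD} and \eqref{e:33}. Moreover $\norm{Q_n}_2\le C\Delta(\psi)$, so that \eqref{e:Q}, \eqref{e:key} and \eqref{e:33} yield
$$\dtv(V_n,N)=\tfrac1{12}|\ka_3(V_n)|\norm{H_3}_1+O(\Delta(\ph)^2).$$
This is the second assertion, as $\norm{H_3}_1=2(1+4e^{-3/2})/\sqrt{2\pi}$.

\medskip
\noindent{\it Proof of (iii).} Take $\eta=1/8$ and $K=\max(4,2ds)$, which fixes $J$ in terms of $d$ and $s$. Then choose $q$ and $p_0=q+1\ge J$ so large that \eqref{e:par} holds and
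$$\norm{F(\zeta)}_J\le C\sqrt n\,\la^{1-p_0/J}\le Cn^{-s}.$$
Then $\norm{V_n-Y}_J\le Cn^{-s}$, so $\ka_j(V_n)=\ka_j(Y)+O(n^{-s})$ for $j\le J$. We conclude by \eqref{e:Q} and \eqref{e:tvQ}. \qed

\medskip
\noindent{\it Proof of Corollary \ref{c:rates}.} Take $s=1/2$. By \eqref{e:k3}, \eqref{e:Q}, \eqref{e:tvQ} and \eqref{e:DD},
$$\dtv(V_n,N)\le C\big(n^{-1/2}\Sigma_{d_*}^2+\beta_n^2+r_n+\norm{v(\ph)}^2\big).$$
For $d\ge3$, use Lemma \ref{l:contr} and \eqref{e:v}, and recall that $v(\ph)=0$ in the $2$-sparse case. For $d\le2$, the last two terms are $O(\Sigma_1/n)=O(n^{-1/2})$. If $d=1$, then $\beta_n=0$. If $d=2$, let $\Gamma$ be the covariance matrix of $X_1,\dots,X_n$. Its operator norm is at most $\Sigma_1\le C\sqrt n$, and $\operatorname{tr}\Gamma^3\le n\Sigma_{3/2}^2$ by Young's inequality. Hence $\beta_n^2=n^{-2}\operatorname{tr}\Gamma^4\le Cn^{-1/2}\Sigma_{3/2}^2$. \qed

\section{Remarks on optimality}\label{s:opt}

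For $d\le2$, the rates in Corollary \ref{c:rates} are known to be unimprovable in general, even for smooth functions \cite{NP,NZ,NPY}. Now let $d\ge3$, $\ph=H_d+H_{d+1}$, and $0<\rho(k)\asymp(1+|k|)^{-\alpha}$ with $\alpha>1/d$. We claim that
$$\dtv(V_n,N)\asymp n^{-\min\{1/2,\ \alpha,\ 2d\alpha-2,\ 2d_*\alpha-3/2\}},$$
which is the order of the bound in Corollary \ref{c:rates}.

Only the lower bound needs proof. All the terms in the classical diagram formula for $\ka_m(V_n)$ are nonnegative. A connected multigraph with $m$ vertices and $e$ edges contributes at least a constant times $\max(n^{1-m/2},n^{m/2-e\alpha})$. There is a triangle with degrees in $\{d,d+1\}$ and $2d_*$ edges, and there is a $d$-regular four-cycle with $2d$ edges. Finally, the path with multiplicities $d,1,d$ contributes at least a constant times $n^{-2}\sum_{k,l\le n}\rho(k-l)\ge cn^{-\alpha}$. The claim follows from Theorem \ref{t:main}(iii) with $s=1$.

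Corollary \ref{c:rates} fails for every $p<3$. Indeed, let the $X_k$ be independent, take $p<p'<3$, and let $\ph$ be the centered version of $e^{x^2/(2p')}$. Then $\ph\in\DD^{1,p}$ and $\ph\notin L^{p'}(\ga)$. By Ibragimov's theorem \cite{I}, the rate $n^{-1/2}$ in the Kolmogorov distance would force $\EE[\ph(N)^2;|\ph(N)|>y]=O(1/y)$, and hence $\ph\in L^{p'}(\ga)$.

Two questions remain open here. We do not reach the endpoint $s=p/2-1$. Also, for $d\ge3$, we do not know whether $n^{-1}\Sigma_2$ can be replaced by $n^{-1}$ in Theorem \ref{t:main}(i). Parts (ii) and (iii) do not contain this term.

\section{Appendix: Proof of Theorem \ref{t:ent}}

We need a crude bound on the density of $V_n$.

\begin{lemma}\label{l:dens}
Let $\mathrm{Ent}(\ph(X_0)|N)<\infty$ and $1\le b<\infty$. For large $n$, $V_n$ has a density $p_n$, and $\norm{\log_+p_n(V_n)}_b\le Cn\log n$.
\end{lemma}

\begin{proof}
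Let $\varsigma^2$ be the smallest eigenvalue of the covariance matrix of $X_1,\dots,X_n$. Then $\varsigma^2=\int|P|^2d\mu$, where $\mu$ is the spectral measure on the unit circle, and $P$ is a polynomial of degree less than $n$ with $|P(w_0)|\ge1$ at some point $w_0$ of the circle. By Fej\'er's kernel, an arc of length $1/j$ has $\mu$-measure at most $Cj^{-1}\sum_{|k|<j}|\rho(k)|\le Cj^{-1/d}$. So, for $\tau=cn^{-d}$ with $c$ small, the points $w$ at distance at least $\tau$ from all the roots of $P$ form a set of measure at least $1/2$. Comparing linear factors gives $|P(w)|\ge(1+2/\tau)^{-n}|P(w_0)|$ on this set. Hence $\log(1/\varsigma)\le Cn\log n$.

Let $g$ be the density of $\ph(N)$. The function $\chi(x)=x^2+\log_+g(\ph(x))$ is $\ga$-integrable. Fix an integer $m>2b$, and take $L$ so large that the density of $(X_L,X_{2L},\dots,X_{mL})$ with respect to $\ga^{\otimes m}$ is square integrable. The Cauchy-Schwarz and Markov inequalities give
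$$\PP\big(\min_{j\le m}\chi(X_{jL})>y\big)\le Cy^{-m/2}.$$
Given the other variables among $X_1,\dots,X_n$, the variable $X_k$ is Gaussian with variance at least $\varsigma^2$. On $\{\chi\le y\}$, its conditional density is thus at most $\varsigma^{-1}e^{y/2}\fp$, and $g\circ\ph\le e^y$. Consequently, for every Borel set $E$ and every $y>0$,
$$\PP(V_n\in E)\le Cy^{-m/2}+C\varsigma^{-1}\sqrt n\,e^{3y/2}\,\mathrm{Leb}(E).$$
So $V_n$ has a density. Take $E=\{p_n>e^{2y}\}$, whose Lebesgue measure is at most $e^{-2y}$, and integrate the resulting tail bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ent}]
The lower bound is Pinsker's inequality. Choose $2<s<p/2-1$. By \eqref{e:tvQ}, $\norm{Q_n}_2=O(n^{-\min(c,s)})$ for any $K$. For large $K$, \eqref{e:key} then shows that $u=p_n/\fp$ satisfies $\norm{u-1-Q_n}_1\le Cn^{-s}$.

Let $E=\{u>3\}\cup\{|Q_n|>1/2\}$. All $L^b(\ga)$ norms of $Q_n$ are comparable, so the integral of $1+|Q_n|$ over $\{|Q_n|>1/2\}$ decays faster than any power of $n$. It follows that $\ga(E)+\PP(V_n\in E)\le Cn^{-s}$.

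We have $\mathrm{Ent}(V_n|N)=\int\Xi(u)d\ga$, where $\Xi(u)=u\log u-u+1\ge0$. Outside $E$,
$$\Xi(u)=\tfrac12Q_n^2+O\big(|Q_n|^3+|u-1-Q_n|\big).$$
On $E$ we use $\Xi(u)\le1+u\,(\log_+p_n+1+x^2/2)$. The norm $\norm{V_n}_4$ is bounded by Proposition \ref{p:cum}. So Lemma \ref{l:dens} and H\"older's inequality give
$$\int_E\Xi(u)d\ga\le Cn^{1-s(1-1/b)}\log n+Cn^{-s/2}=o(1/n)$$
for large $b$. Therefore
$$\mathrm{Ent}(V_n|N)=\big(\tfrac12+o(1)\big)\norm{Q_n}_2^2+o(1/n),$$
and the upper bound follows from \eqref{e:tvQ}. If $\rho\in\ell^1(\ZZ)$, then $\Delta(\ph)^2=O(1/n)$ by Lemma \ref{l:contr} and \eqref{e:v}. In that case \eqref{e:k3}, \eqref{e:Q} and \eqref{e:33} give $\norm{Q_n}_2^2=\ka_3(V_n)^2/6+o(1/n)=O(1/n)$, which proves the last assertion.
\end{proof}

\end{document}
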